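\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\F}{\mathcal{F}}

\title{\bf Computing Feasible EF1 Allocations by Ascending Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents with additive valuations, where each agent may hold only bundles from her own downward-closed family and leftover goods form a charity. Lim and Teh recently proved that, given near-exact optimization oracles, an allocation that is feasibly envy-free up to one good (FEF1) and approximately envy-free up to any good can be computed with a number of updates that is independent of the values. This gives a strongly polynomial algorithm under generalized assignment constraints. We give a simpler proof of their theorem, with the same bound on the updates, half the oracle calls, and no membership queries. Earlier algorithms distinguish ordinary updates from repairs and analyze each kind separately. Ours has one rule: every agent climbs a fixed list of thresholds, taking one step whenever she receives a minimal set that reaches her current threshold. The number of updates is then at most the total length of the lists, and fairness follows from one short lemma. For FEF1 alone, one of the two combinatorial facts behind the earlier proofs can be dropped as well.
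\end{abstract}

\section{Introduction}

When indivisible goods are shared out, the recipients often cannot take everything that they would like. A food bank has only so much cold storage, and the room that a donation takes up varies from one food bank to the next. \emph{Generalized assignment constraints} model this by giving each agent a budget and her own size for each good \citep{barman2023gap}. Goods that nobody receives make up the \emph{charity}. An allocation is \emph{feasibly envy-free up to one good (FEF1)} if, whenever an agent could hold some part of another bundle or of the charity, that part without its best good is worth no more to her than what she has.

The polynomial-time computation of such allocations was settled only recently. \citet{hu2026ef1} treated the case in which all agents agree on the sizes. \citet{lim2026fef1} then proved a general theorem for arbitrary downward-closed constraints with near-exact optimization oracles. Their allocation also approximately satisfies the stronger notion FEFx, and their bound on the number of updates does not involve the values.

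Both algorithms repeatedly hand a subset of the charity to some agent, and both do so in two ways. An \emph{ordinary update} multiplies the recipient's utility by at least a fixed factor. A \emph{repair} responds to a violation of FEF1, and its gain may be arbitrarily small. The proofs therefore maintain a fairness invariant, determine the progress made by each kind of update, and count the two kinds separately.

In this paper, we show that this distinction is unnecessary. It suffices to run the classical procedure based on minimal envied subsets \citep{chaudhury2021charity}, with ``envies'' replaced by ``values at least at her current threshold''. The resulting algorithm never tests fairness or feasibility, and never looks at an agent's current utility.

\subsection{Our Results}

In Section~\ref{sec:algorithm}, we prove the main theorem of \citet[Theorem~3.1]{lim2026fef1} in full (Theorem~\ref{thm:main}) and deduce their running times for generalized assignment constraints (Corollary~\ref{cor:gap}). Each update uses up one threshold, so the bound on the updates is immediate. For fairness, we inspect the final allocation once and apply Lemma~\ref{lem:thresholds}, which says that the thresholds meet two short intervals associated with any set of goods. The proof uses no outside result. Table~\ref{tab:compare} compares it with its predecessors.

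The two halves of Lemma~\ref{lem:thresholds} are known facts about subset sums, and they also underlie the two earlier counts. Our contribution is the algorithm, which lets these facts be applied directly and removes the argument that surrounded them. It also shows that the two facts play different roles. Both earlier proofs need both facts even to obtain FEF1, whereas we need only one of them for FEF1, and hence for the strongly polynomial algorithm (Proposition~\ref{prop:alone}). We do not revisit the hardness and Nash welfare results of \citet{lim2026fef1}.

\begin{table}[t]
\caption{Three proofs compared. Here $n$ is the number of agents and $\beta$ is the square of the oracle's accuracy.}
\label{tab:compare}
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l *{3}{>{\raggedright\arraybackslash}X}@{}}
\toprule
 & \citet{hu2026ef1} & \citet{lim2026fef1} & This paper \\
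\midrule
Constraints & Budgets, common sizes & Downward-closed & Downward-closed \\
Guarantee & FEF1 & FEF1 and $\beta$-FEFx & FEF1 and $\beta$-FEFx \\
Kinds of update & Activation, ordinary, repair & Ordinary, repair & One \\
Steps of an iteration & Activation, search, shrinking pass & Search, shrinking pass, repair test & Shrinking pass \\
Oracle calls per iteration & $2n$, plus feasibility tests & $2n$, plus feasibility tests & $n$ \\
Bound on the updates & Progress lemma, two counts & Progress lemma, two counts & Length of the lists \\
\bottomrule
\end{tabularx}
\end{center}
\end{table}

\subsection{Related Work}

\citet{suksompong2021constraints} surveys fair division under constraints. The budget model is due to \citet{wu2021budget}. Minimal envied subsets were used by \citet{chaudhury2021charity} to obtain envy-freeness up to any good with a charity, and \citet{barman2023gap} adapted them to compute FEFx allocations in pseudo-polynomial time.

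The closest works are those of \citet{hu2026ef1} and \citet{lim2026fef1}. We refer throughout to the current version of the former, which is stronger than the version that Lim and Teh describe: it is strongly polynomial, and has the shortest earlier proofs of the two counts that we know. Both papers shrink a candidate in a single pass over the agents, and both use sums of consecutive sorted values to count repairs. We use these ideas too. The sliding-window proof of Lemma~\ref{lem:thresholds}(b) and inequality~\eqref{eq:average} are those of \citet{hu2026ef1}. The observation behind Lemma~\ref{lem:thresholds}(a), that the positive subset sums of $m$ numbers lie in $m$ ranges of ratio at most two, is Problem~2 of the 1996 USA Mathematical Olympiad, and we use its standard solution \citep{scholes2002usamo}. Both papers prove a form of this observation in order to count ordinary updates.

Thresholds have also been used without constraints. \citet{akrami2026simultaneous} analyze a repair procedure by means of $O(m^4)$ utility levels per agent, where $m$ is the number of goods. Closest to our design, \citet{hosseini2026efr} compute allocations that are envy-free up to a random good for four agents by looking for minimal sets that reach an agent's next threshold, out of $\widetilde O(m^3)$ thresholds.

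\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m\ge1$ goods. Agent $i$ has a nonnegative additive valuation $v_i$ and a family $\F_i\subseteq2^M$ of \emph{feasible} bundles. The family is \emph{hereditary}: it contains $\varnothing$ and all subsets of its members. For $D\subseteq M$, put $\OPT_i(D):=\max\{v_i(S):S\subseteq D,\ S\in\F_i\}$. \emph{Generalized assignment constraints} are the case $\F_i=\{S:\sum_{g\in S}s_i(g)\le B_i\}$, for given sizes $s_i(g)>0$ and budgets $B_i\ge0$.

An \emph{allocation} consists of disjoint bundles $A_i\in\F_i$, one for each agent, and its \emph{charity} $C$ is the set of remaining goods. Agent $i$ has utility $u_i:=v_i(A_i)$, and her \emph{targets} are $C$ and the bundles $A_j$ with $j\ne i$.

\begin{definition}[FEF1]
An allocation is \emph{FEF1} if $u_i\ge v_i(Y)-\max_{g\in Y}v_i(g)$ whenever $Y\in\F_i$ is a nonempty subset of a target of agent $i$.
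\end{definition}

\begin{definition}[FEFx]
For $\gamma\in[0,1]$, an allocation is \emph{$\gamma$-FEFx} if $u_i\ge\gamma\,v_i(Y)$ whenever $Y\in\F_i$ is a proper subset of a target of agent $i$.
\end{definition}

Running times count arithmetic operations and comparisons. An algorithm is \emph{strongly polynomial} if this count is polynomial in $n$ and $m$ and its intermediate numbers have polynomial encoding length.

\section{Computing FEF1 Allocations}
\label{sec:algorithm}

Fix $\delta\in(0,1/(2m)]$, and put $\alpha:=1-\delta$ and $\beta:=\alpha^2$. Given $D\subseteq M$, an \emph{$\alpha$-approximate oracle} for agent $i$ returns a subset $K_i(D)\in\F_i$ of $D$ that is worth at least $\alpha\OPT_i(D)$ to her. Nothing else is assumed about its answers.

\begin{theorem}
\label{thm:main}
Let every agent have a hereditary family and an $\alpha$-approximate oracle. Then an allocation that is both FEF1 and $\beta$-FEFx can be computed with at most
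\[
J:=n\left(\binom m2+m+\frac{(m-1)\ln2}{\delta}\right)
\]
bundle updates. After $O(nm\log m)$ time for preprocessing, the algorithm runs at most $J+1$ iterations, each with at most one update, $n$ oracle calls, and $O(nm)$ further time. It makes no membership queries. For $\delta=1/(2m)$, this amounts to $O(nm^2)$ updates and $O(n^2m^2)$ oracle calls.
\end{theorem}

\begin{corollary}
\label{cor:gap}
For generalized assignment constraints, there is a strongly polynomial algorithm that finds an FEF1 allocation in $O(n^2m^5)$ time. For any $\eta\in(0,1)$, an FEF1 allocation that is also $(1-\eta)$-FEFx can be found in $O(n^2(m^5+m^3/\eta^2))$ time.
\end{corollary}

\subsection{The Algorithm}

Each agent $i$ has a finite nondecreasing list of nonnegative \emph{thresholds}, which we choose in Section~\ref{sec:thresholds}. She starts at its first entry, and $\theta_i$ denotes her current entry, with $\theta_i=\infty$ once the list is used up. We also count $0$ as a threshold of every agent, without adding it to her list.

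In each iteration of Algorithm~\ref{alg:main}, the charity is passed from agent to agent as a \emph{candidate}. An agent whose oracle finds a subset worth at least $\theta_i$ \emph{claims} the candidate, cutting it down to a minimal set of such value. The last agent to claim keeps the result and moves one step up her list.

\begin{algorithm}[ht]
\caption{Ascending thresholds}
\label{alg:main}
\begin{algorithmic}[1]
\State $A_i\gets\varnothing$ and $\theta_i\gets$ the first entry of $i$'s list, for each $i\in N$
\Loop
  \State $T\gets$ the current charity
  \For{each $i\in N$}
    \State $K\gets K_i(T)$
    \If{$v_i(K)\ge\theta_i$} \Comment{agent $i$ claims}
      \State $T\gets$ an inclusion-minimal subset of $K$ that $i$ values at least $\theta_i$
    \EndIf
  \EndFor
  \State \textbf{if} nobody claimed in this iteration \textbf{then return} $(A_1,\dots,A_n)$
  \State $A_k\gets T$ for the last agent $k$ who claimed \Comment{her old bundle joins the charity}
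  \State $\theta_k\gets$ the next entry of $k$'s list
\EndLoop
\end{algorithmic}
\end{algorithm}

The new bundle of $k$ lies in the charity and in an answer of her own oracle, so we always have an allocation. Each update uses up one list entry, so the number of updates is at most the total length of the lists. Finally, an agent's bundle is worth at least the last entry that she used up. Since her list is sorted,
\begin{equation}
\label{eq:reached}
\text{every threshold of agent $i$ that is smaller than $\theta_i$ is at most $u_i$.}
\end{equation}

\subsection{Choosing the Thresholds}
\label{sec:thresholds}

Fix an agent $i$, and number the goods so that her values for them are $w_1\le\dots\le w_m$. Put $\sigma_j:=w_1+\dots+w_j$, with $\sigma_0:=0$, and $\mu_j:=\max\{\sigma_{j-1},w_j\}$. Her list consists of the following numbers, sorted and with repetitions kept:
\begin{itemize}
\item the \emph{window sums} $w_p+w_{p+1}+\dots+w_q$, for $1\le p\le q\le m$;
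\item the numbers $\mu_j/\alpha^t$, for $2\le j\le m$ and integers $t\ge1$ with $\alpha^t\ge1/2$.
\end{itemize}
Since $\alpha\le e^{-\delta}$, there are at most $\ln2/\delta$ choices of $t$. The list therefore has at most $\binom{m+1}2+(m-1)\ln2/\delta=J/n$ entries.

\begin{lemma}
\label{lem:thresholds}
Let $S\subseteq M$ and $x:=v_i(S)$.
\begin{enumerate}
\item[(a)] The interval $[\alpha x,\,x]$ contains a threshold of agent $i$.
\item[(b)] If $S\ne\varnothing$, the interval $[x-\max_{g\in S}v_i(g),\ x-\min_{g\in S}v_i(g)]$ contains $0$ or a window sum.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $x>0$. Choose $j$ with $\sigma_{j-1}<x\le\sigma_j$. Then $S$ contains a good numbered $j$ or higher, so $\mu_j\le x\le\sigma_{j-1}+w_j\le2\mu_j$. If $j=1$, then $x=w_1$ is a window sum. Otherwise, take the largest integer $t\ge0$ with $\mu_j/\alpha^t\le x$. This number exceeds $\alpha x$. It is a threshold, because $\alpha^t\ge\mu_j/x\ge1/2$ and $\mu_j$ itself is a window sum.

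(b) Call the interval $[a,b]$. If $|S|=1$, then $a=0$. Otherwise, let $p$ and $q$ be the first and last goods of $S$, and slide a window of $|S|-1$ consecutive goods from the left end of $\{p,\dots,q\}$ to the right end. Its sum starts at most $a$ and ends at least $b$. Each step exchanges one good for another, and so raises the sum by at most $w_q-w_p=b-a$. Hence the first sum that is at least $a$ lies in $[a,b]$.
\end{proof}

\subsection{Correctness}

Since $\beta\ge1-2\delta\ge1-1/m$, and the best good of a nonempty set $Y$ carries at least a $1/m$ share of its value,
\begin{equation}
\label{eq:average}
\beta\,v_i(Y)\ \ge\ v_i(Y)-\max_{g\in Y}v_i(g).
\end{equation}

\begin{lemma}
\label{lem:correct}
The output of Algorithm~\ref{alg:main} is FEF1 and $\beta$-FEFx.
\end{lemma}

\begin{proof}
Let $u_i$ and $\theta_i$ have their final values, and let $Y\in\F_i$ be a nonempty subset of a target $D$ of agent $i$. The set $D$ was the candidate at the end of some iteration: the last iteration if $D$ is the charity, and otherwise the one in which $D$ was handed out. Let $T\supseteq D$ be the candidate just after $i$'s turn in that iteration. Her threshold at that time was at most $\theta_i$.

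\emph{Case 1: she did not claim.} Then her oracle's answer $K$ on $T$ has $v_i(K)<\theta_i$. Lemma~\ref{lem:thresholds}(a) and~\eqref{eq:reached} give $u_i\ge\alpha\,v_i(K)\ge\beta\,v_i(Y)$. By~\eqref{eq:average}, both fairness conditions hold for $Y$.

\emph{Case 2: she claimed.} Then every proper subset of $T$ is worth less than $\theta_i$ to her. One such subset is $Y$ without its least valuable good, so Lemma~\ref{lem:thresholds}(b) and~\eqref{eq:reached} give $u_i\ge v_i(Y)-\max_{g\in Y}v_i(g)$. If $Y\ne D$, then $Y$ itself is such a subset, so Lemma~\ref{lem:thresholds}(a) and~\eqref{eq:reached} give $u_i\ge\alpha\,v_i(Y)\ge\beta\,v_i(Y)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lists have at most $J$ entries in total, so there are at most $J$ updates and $J+1$ iterations. Lemma~\ref{lem:correct} gives fairness, and only the time bounds remain.

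A minimal subset is found in $O(m)$ time by scanning $K$ once and deleting each good whose deletion leaves a value of at least $\theta_i$. The lists need not be written down. Each is the merge of fewer than $2m$ nondecreasing sequences, one for each window length and one for each $j\ge2$. Once the values are sorted and the $\sigma_j$ are known, each sequence produces its next term in constant time. Keeping the first unused term of every sequence, we find the next threshold in $O(m)$ time.
\end{proof}

For the corollary, the oracle is the classical approximation scheme for the knapsack problem \citep{ibarra1975fast,lawler1979fast}. Its proof is recalled in Appendix~\ref{app:oracle}.

\begin{lemma}
\label{lem:knapsack}
For generalized assignment constraints, a call to an $\alpha$-approximate oracle can be carried out in $O(m^2/\delta)$ time, on numbers whose encoding length is polynomial in that of the input and $\delta$.
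\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
As $1/\delta\ge2m$, there are $O(nm/\delta)$ iterations. Each costs $O(nm^2/\delta)$ time by Lemma~\ref{lem:knapsack}, for a total of $O(n^2m^3/\delta^2)$. For the first claim, take $\delta=1/(2m)$. Outside the oracle, we then handle only sums of input values, powers $\alpha^t$ with $t=O(m)$, and their quotients, all of which have polynomial encoding length. For the second claim, take $1/\delta=\max\{2m,\lceil2/\eta\rceil\}$, so that $\beta\ge1-2\delta\ge1-\eta$.
\end{proof}

This completes the proofs of both results. We add that Lemma~\ref{lem:thresholds}(a) is needed only for the FEFx guarantee.

\begin{proposition}
\label{prop:alone}
Let each agent's list consist instead of the numbers $c$ and $\alpha c$, for all of her window sums $c$. Then Algorithm~\ref{alg:main} returns an FEF1 allocation after at most $nm(m+1)$ updates.
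\end{proposition}

\begin{proof}
Each list has $m(m+1)$ entries. In the proof of Lemma~\ref{lem:correct}, Case~2 obtains the FEF1 condition from Lemma~\ref{lem:thresholds}(b) alone. In Case~1, apply Lemma~\ref{lem:thresholds}(b) to $Y$ to get $c$ with $v_i(Y)-\max_{g\in Y}v_i(g)\le c\le v_i(Y)$, where both $c$ and $\alpha c$ are thresholds. If $c<\theta_i$, then $u_i\ge c$ by~\eqref{eq:reached}, as required. Otherwise, $\alpha c\le\alpha\,v_i(Y)\le v_i(K)<\theta_i\le c$. Then~\eqref{eq:reached} gives $u_i\ge\alpha c\ge\alpha\,v_i(K)\ge\beta\,v_i(Y)$, and~\eqref{eq:average} applies.
\end{proof}

\section{Conclusion}

We have shown that the theorem of \citet{lim2026fef1} follows from running the minimal-subset procedure against fixed lists of thresholds. The algorithm is the same whichever guarantee is sought, and only the lists change. Window sums and their multiples by $\alpha$ give FEF1, while window sums and $m-1$ geometric progressions give approximate FEFx as well.

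Our argument does not improve the quadratic number of updates per agent, and we do not know whether a subquadratic number is achievable. It would also be interesting to find short threshold lists for valuations that are not additive.

\appendix

\section{The Profit-Scaling Oracle}
\label{app:oracle}

The following standard argument is used only for Corollary~\ref{cor:gap}.

\begin{proof}[Proof of Lemma~\ref{lem:knapsack}]
Discard the goods of $D$ that are worthless to agent $i$ or exceed her budget, and return $\varnothing$ if none remain. Sort the rest by decreasing value per unit of size. Let $V$ be the larger of the value of the longest feasible prefix and the highest value of a single good. The fractional optimum consists of that prefix and part of at most one further good, so $V\le\OPT_i(D)\le2V$.

Put $\Delta:=\delta V/m$, and give each remaining good the integer profit $\lfloor v_i(g)/\Delta\rfloor\le m/\delta$, which can be found by counting up in $O(m/\delta)$ steps. Every feasible set has profit at most $2m/\delta$. Adding one good at a time, dynamic programming finds a set of least total size for each attainable profit up to $2m/\delta$, in $O(m^2/\delta)$ time overall. Return a feasible set of largest profit. Rounding loses less than $\Delta$ per good, so this set is worth at least $\OPT_i(D)-m\Delta\ge\alpha\OPT_i(D)$. The numbers used are sums and ratios of input numbers, integers of size $O(m/\delta)$, and the multiples of $\Delta$ by such integers.
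\end{proof}

\end{document}
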